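\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}
\title[Beckner-Sobolev inequalities on K\"ahler manifolds]{A short proof of the Beckner-Sobolev inequalities on K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Beckner-Sobolev inequalities of Baudoin and Munteanu for compact K\"ahler manifolds of positive Ricci curvature. Both inequalities, with their original constants, follow from a Cauchy-Schwarz estimate of one integral identity, together with one minimization.
\end{abstract}

\maketitle

\section{Introduction}

On a compact Riemannian manifold $(M^{n},g)$ of dimension $n\geq 3$, the Sobolev embedding controls the $L^{p}$ norm of a function, for $p\leq \frac{2n}{n-2}$, by its $L^{2}$ norm and its Dirichlet energy. A classical problem, surveyed in \cite{H}, is to bound the constants involved in terms of curvature. For positive Ricci curvature the answer is as follows. Throughout this note, manifolds are connected and have no boundary.

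\begin{theorem}
\label{Riem}If $(M^{n},g)$ is compact, with $\mathrm{Ric}\geq \rho >0$ and $\mathrm{Vol}(M)=1$, then every $\phi \in C^{\infty }(M)$ satisfies
\begin{equation*}
\left( \int_{M}|\phi |^{p}\right) ^{\frac{2}{p}}-\int_{M}\phi ^{2}\leq \frac{(n-1)(p-2)}{n\rho }\int_{M}|\nabla \phi |^{2},\qquad 2<p\leq \frac{2n}{n-2}.
\end{equation*}
\end{theorem}

This result, which we will not use, is due to Bidaut-V\'eron and V\'eron \cite{VV}, who built on work of Gidas and Spruck \cite{GS}. It is sharp on round spheres. Baudoin and Munteanu \cite{BM} discovered that on K\"ahler manifolds the constant can be lowered for every subcritical exponent, and that the same is true for the Beckner inequalities, which concern exponents below $2$. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[Baudoin-Munteanu]
\label{Main}Suppose that $(M,g)$ is compact and K\"ahler, of complex dimension $m\geq 2$, with $\mathrm{Ric}\geq \rho >0$ and $\mathrm{Vol}(M)=1$. Let $\phi \in C^{\infty }(M)$. If $2<p\leq \frac{2m}{m-1}$, then
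\begin{equation}
\left( \int_{M}|\phi |^{p}\right) ^{\frac{2}{p}}-\int_{M}\phi ^{2}\leq C_{S}\int_{M}|\nabla \phi |^{2},  \label{Sob}
\end{equation}
with
\begin{equation*}
C_{S}=\frac{p-2}{(p-1)2m\rho }\left( 2m+p+1-2\sqrt{(m+1)\left( 2m-(m-1)p\right) }\right) .
\end{equation*}
If $1<p\leq 2$, then
\begin{equation}
\int_{M}\phi ^{2}-\left( \int_{M}|\phi |^{\frac{2}{p}}\right) ^{p}\leq C_{B}\int_{M}|\nabla \phi |^{2},  \label{Beck}
\end{equation}
with
\begin{equation*}
C_{B}=\frac{p-1}{p}\,\frac{2m}{\left( (m-1)p+2\right) \rho }.
\end{equation*}
\end{theorem}

The proof in \cite{BM} rests on two weighted Bochner inequalities, each with three parameters. The first leads to (\ref{Sob}) through a Liouville theorem for the Euler-Lagrange equation. The second leads to (\ref{Beck}) through a separate heat flow argument, modeled on \cite{GZ}. Chakraborty \cite{C} gave another proof of (\ref{Sob}), and refined it using the first eigenvalue.

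The shortest proof that we know, and the closest to ours, is due to Chakraborty, Wang and Wu \cite{CWW}. They prove Liouville theorems for both ranges of exponents by one computation, and the constants of Proposition \ref{Unified} below already appear in their Corollary 1.1. They combine four weighted divergence identities. The weight and the combination involve four unknowns, which are found by completing three squares, solving two algebraic equations and optimizing. The reduction of the inequalities to the study of positive solutions is taken there as known.

We simplify these arguments in two ways. First, we integrate before we estimate, and we use no weight. The $L^{2}$ norms of the two parts of the Hessian are then known exactly, and the Cauchy-Schwarz inequality gives an estimate, (\ref{key}) below, that contains no parameter. The square root in $C_{S}$ comes from two applications of $2st\leq s^{2}+t^{2}$ to this estimate, and there is no system of coefficients to solve.

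Second, we add a small linear term to the functional to be minimized. For exponents below $2$ the nonlinearity is not Lipschitz at zero, so the strong maximum principle does not show that a minimizer is positive. With the linear term, positivity is immediate for all exponents. One minimization then proves both (\ref{Sob}) and (\ref{Beck}). No flow is needed, and the only analytic results used are the Rellich-Kondrachov theorem and linear elliptic regularity.

Several ingredients come from earlier work. The idea of giving unequal roles to the two parts of the Hessian belongs to \cite{BM}, and the identities in Section \ref{Integral} have weighted versions in \cite{BM,C,CWW}. The change of unknown in Lemma \ref{Rigid} follows \cite{GS,VV,LV}. Its exponent, and the product form of the integrand in Theorem \ref{Product}, are those used in the Riemannian case by Dolbeault, Esteban and Loss \cite{DEL}. Perturbing a variational problem to obtain well-behaved extremals is also a familiar device; compare \cite[Section 6.8]{BGL}.

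Section \ref{Integral} contains the integral inequality, which is the only place where the geometry enters. Theorem \ref{Main} is deduced from it in Section \ref{Proof}.

\section{An integral inequality for K\"ahler manifolds\label{Integral}}

From now on $(M,g)$ is as in Theorem \ref{Main}. Given a local orthonormal frame with $e_{2\alpha }=Je_{2\alpha -1}$, we write covariant derivatives in the frame
\begin{equation*}
\nu _{\alpha }=e_{2\alpha -1}-\sqrt{-1}\,e_{2\alpha },\qquad \alpha =1,\dots ,m,
\end{equation*}
and sum over repeated indices. Expressions such as $|u_{\alpha \beta }|^{2}$ are summed over both indices. With this scaling, real functions $u,v$ satisfy
\begin{equation*}
\Delta u=u_{\alpha \bar{\alpha}},\qquad \langle \nabla v,\nabla u\rangle =\mathrm{Re}\left( v_{\alpha }u_{\bar{\alpha}}\right) ,
\end{equation*}
and the curvature assumption reads $R_{\alpha \bar{\beta}}=\mathrm{Ric}(\nu _{\alpha },\bar{\nu}_{\beta })\geq 2\rho \delta _{\alpha \beta }$. The Ricci identities of a K\"ahler metric are
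\begin{equation*}
u_{\alpha \bar{\beta}\beta }=(\Delta u)_{\alpha },\qquad u_{\alpha \beta \bar{\beta}}=(\Delta u)_{\alpha }+R_{\alpha \bar{\beta}}u_{\beta }.
\end{equation*}
Multiplying them by $u_{\bar{\alpha}}$ and integrating by parts gives the standard relations
\begin{equation}
\int_{M}|u_{\alpha \bar{\beta}}|^{2}=\int_{M}(\Delta u)^{2},\qquad \int_{M}(\Delta u)^{2}-\int_{M}|u_{\alpha \beta }|^{2}\geq 2\rho \int_{M}|\nabla u|^{2}.  \label{bochner}
\end{equation}

Let $1<q\leq \frac{2m}{m-1}$, and let $\kappa $ be a real number such that
\begin{equation}
(q-1)(m\kappa -1)^{2}\leq 4m(m+1)(\kappa -1).  \label{cond}
\end{equation}
This forces $\kappa >1$. Define the positive constants
\begin{equation}
\lambda =\frac{2\rho }{\kappa },\qquad a=\frac{q-1}{2m+3-q},\qquad b=(2m+1)a.  \label{const}
\end{equation}

\begin{theorem}
\label{Product}Assume (\ref{cond}). Then every smooth $u>0$ on $M$ satisfies
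\begin{equation*}
Q(u):=\int_{M}\left( \Delta u+a\frac{|\nabla u|^{2}}{u}\right) \left( \Delta u+b\frac{|\nabla u|^{2}}{u}\right) \geq \lambda \int_{M}|\nabla u|^{2}.
\end{equation*}
\end{theorem}

\begin{proof}
Put $h=|\nabla u|^{2}/u$, and let $x,y,z$ be the $L^{2}$ norms of $\Delta u$, $u_{\alpha \beta }$ and $h$, respectively. The tensor $E_{\alpha \bar{\beta}}=u_{\alpha \bar{\beta}}-\frac{1}{m}(\Delta u)\delta _{\alpha \beta }$ has $L^{2}$ norm $\sqrt{\frac{m-1}{m}}\,x$, by (\ref{bochner}). Since it is trace-free,
\begin{equation*}
E_{\alpha \bar{\beta}}u_{\bar{\alpha}}u_{\beta }=E_{\alpha \bar{\beta}}\left( u_{\bar{\alpha}}u_{\beta }-\tfrac{1}{m}|\nabla u|^{2}\delta _{\alpha \beta }\right) \leq \sqrt{\tfrac{m-1}{m}}\,|E|\,|\nabla u|^{2}.
\end{equation*}
Therefore
\begin{align*}
\mathrm{div}(h\nabla u)& =h\Delta u-h^{2}+u^{-1}\left( \mathrm{Re}(u_{\alpha \beta }u_{\bar{\alpha}}u_{\bar{\beta}})+u_{\alpha \bar{\beta}}u_{\bar{\alpha}}u_{\beta }\right) \\
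& \leq \tfrac{m+1}{m}\,h\Delta u-h^{2}+h\left( |u_{\alpha \beta }|+\sqrt{\tfrac{m-1}{m}}\,|E|\right) .
\end{align*}
Integrating and using the Cauchy-Schwarz inequality, we obtain
\begin{equation}
(m+1)\int_{M}h\Delta u\geq mz^{2}-z\left( my+(m-1)x\right) .  \label{key}
\end{equation}

Now expand $Q(u)$. As $a+b=2(m+1)a$ and $ab=(2m+1)a^{2}$, (\ref{key}) gives
\begin{equation}
Q(u)\geq x^{2}-2az\left( my+(m-1)x\right) +Na^{2}z^{2},  \label{expand}
\end{equation}
where $N=2m+1+\frac{2m}{a}=1+\frac{4m(m+1)}{q-1}$. For the middle term we use
\begin{equation}
\begin{aligned}
2az\cdot my& \leq \frac{1}{\kappa }\,y^{2}+\kappa m^{2}a^{2}z^{2}, \\
2az\cdot (m-1)x& \leq \frac{\kappa -1}{\kappa }\,x^{2}+\frac{\kappa (m-1)^{2}}{\kappa -1}\,a^{2}z^{2}.
\end{aligned}
\label{young}
\end{equation}
The two coefficients of $a^{2}z^{2}$ add up to $1+\frac{(m\kappa -1)^{2}}{\kappa -1}$, which is at most $N$ by (\ref{cond}). Hence (\ref{expand}) and (\ref{bochner}) yield
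\begin{equation*}
Q(u)\geq \frac{x^{2}-y^{2}}{\kappa }\geq \lambda \int_{M}|\nabla u|^{2}.\qedhere
\end{equation*}
\end{proof}

\section{The Sobolev and Beckner inequalities\label{Proof}}

We keep the constants (\ref{const}), and begin with a Liouville theorem for the perturbed Euler-Lagrange equation.

\begin{lemma}
\label{Rigid}Assume (\ref{cond}) and $q\neq 2$. If $f\in C^{2}(M)$ is nonnegative and solves
\begin{equation}
\Delta f=\frac{\lambda }{q-2}f-cf^{q-1}-\varepsilon  \label{EL}
\end{equation}
for some constants $c\in \mathbb{R}$ and $\varepsilon >0$, then $f$ is constant.
\end{lemma}

\begin{proof}
A zero of $f$ would be a minimum point at which $\Delta f=-\varepsilon <0$. So $f$ is positive, and therefore smooth. Write $f=u^{1+a}$ and $h=|\nabla u|^{2}/u$. By (\ref{const}),
\begin{equation*}
(1+a)(q-1)=a+b,\qquad (1+a)(q-2)=b-1.
\end{equation*}
Dividing (\ref{EL}) by $(1+a)u^{a}$, we thus get
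\begin{equation*}
\Delta u+ah=\frac{\lambda }{b-1}\,u-\frac{cu^{b}+\varepsilon u^{-a}}{1+a}.
\end{equation*}
Multiply this by $\Delta u+bh$ and integrate. For every $s\in \mathbb{R}$ we have
\begin{equation*}
\int_{M}u^{s}(\Delta u+bh)=(b-s)\int_{M}u^{s-1}|\nabla u|^{2},
\end{equation*}
so the term containing $c$ drops out, and
\begin{equation*}
Q(u)=\lambda \int_{M}|\nabla u|^{2}-\varepsilon (q-1)\int_{M}u^{-1-a}|\nabla u|^{2}.
\end{equation*}
By Theorem \ref{Product} the last integral vanishes, and $u$ is constant.
\end{proof}

The next statement contains both parts of Theorem \ref{Main}.

\begin{proposition}
\label{Unified}Let $1<q\leq \frac{2m}{m-1}$, $q\neq 2$, and let $\kappa $ satisfy (\ref{cond}). Then every $\phi \in C^{\infty }(M)$ satisfies
\begin{equation}
\frac{1}{q-2}\left( \left( \int_{M}|\phi |^{q}\right) ^{\frac{2}{q}}-\int_{M}\phi ^{2}\right) \leq \frac{\kappa }{2\rho }\int_{M}|\nabla \phi |^{2}.  \label{unified}
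\end{equation}
\end{proposition}

\begin{proof}
Condition (\ref{cond}) remains true when $q$ is decreased, so by continuity we may assume $q<\frac{2m}{m-1}$. Then $H^{1}(M)$ embeds compactly in $L^{2}$ and in $L^{q}$. For $\varepsilon >0$, we minimize
\begin{equation*}
\mathcal{F}(\phi )=\int_{M}\left( |\nabla \phi |^{2}+\frac{\lambda }{q-2}\phi ^{2}-2\varepsilon \phi \right)
\end{equation*}
over all $\phi \in H^{1}(M)$ with $\Vert \phi \Vert _{q}=1$. For each $\delta >0$, compactness of the embedding in $L^{2}$ gives $\Vert \phi \Vert _{2}^{2}\leq \delta \Vert \nabla \phi \Vert _{2}^{2}+C_{\delta }\Vert \phi \Vert _{q}^{2}$. Hence minimizing sequences are bounded in $H^{1}$, and a minimizer $f$ exists. Since $\mathcal{F}(|f|)\leq \mathcal{F}(f)$, we may take $f\geq 0$.

The function $f$ is a weak solution of (\ref{EL}), with $c$ a Lagrange multiplier. As $q$ is subcritical, the usual iteration of the $W^{2,r}$ estimates (as in \cite[Section 4]{LP}) gives $f\in C^{1}(M)$. The right side of (\ref{EL}) is then H\"older continuous, so $f\in C^{2}(M)$ by Schauder theory. By Lemma \ref{Rigid} and the constraint, $f\equiv 1$.

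Consequently $\mathcal{F}(\phi )\geq \mathcal{F}(1)=\frac{\lambda }{q-2}-2\varepsilon $ whenever $\Vert \phi \Vert _{q}=1$. Letting $\varepsilon \rightarrow 0$ with $\phi $ fixed, we find
\begin{equation*}
\int_{M}|\nabla \phi |^{2}\geq \frac{\lambda }{q-2}\left( 1-\int_{M}\phi ^{2}\right) ,
\end{equation*}
and (\ref{unified}) follows by homogeneity.
\end{proof}

It remains to choose $\kappa $.

\begin{proof}[Proof of Theorem \ref{Main}]
For (\ref{Sob}), take $q=p$. In terms of $t=m\kappa -1$, equality in (\ref{cond}) reads
\begin{equation*}
(p-1)t^{2}-4(m+1)t+4(m+1)(m-1)=0.
\end{equation*}
The roots are real because $p\leq \frac{2m}{m-1}$, and the smaller one gives
\begin{equation*}
\kappa =\frac{2m+p+1-2\sqrt{(m+1)\left( 2m-(m-1)p\right) }}{m(p-1)}.
\end{equation*}
Since $(p-2)\frac{\kappa }{2\rho }=C_{S}$, (\ref{unified}) is exactly (\ref{Sob}).

For (\ref{Beck}) with $1<p<2$, take $q=\frac{2}{p}$ and $\kappa =\frac{2m}{D}$, where $D=(m-1)p+2$. From $m+1\leq D\leq (m+1)p$ we get
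\begin{gather*}
0<m\kappa -1=\frac{(m-1)(2m+2-p)}{D}\leq 2(m-1), \\
\frac{\kappa -1}{q-1}=\frac{(m-1)p}{D}\geq \frac{m-1}{m+1}.
\end{gather*}
Thus $(m\kappa -1)^{2}\leq 4m(m-1)\leq 4m(m+1)\frac{\kappa -1}{q-1}$, which is (\ref{cond}). Since $(2-q)\frac{\kappa }{2\rho }=C_{B}$, (\ref{unified}) is exactly (\ref{Beck}). The case $p=2$ follows by letting $p\rightarrow 2$. In that case the absolute value in (\ref{Beck}) can be dropped, by adding a large constant to $\phi $.
\end{proof}

Finally, the same proof gives the refinement involving the first nonzero eigenvalue $\lambda _{1}$ of $-\Delta $. In (\ref{young}), replace the coefficients of $y^{2}$ and $x^{2}$ by any $\theta ,\tau >0$ such that
\begin{equation*}
\theta +\tau \leq 1,\qquad \frac{m^{2}}{\theta }+\frac{(m-1)^{2}}{\tau }=N.
\end{equation*}
Then $Q(u)\geq \theta (x^{2}-y^{2})+(1-\theta -\tau )x^{2}$, and $x^{2}\geq \lambda _{1}\int_{M}|\nabla u|^{2}$. So (\ref{unified}) holds with $\frac{2\rho }{\kappa }$ replaced by $2\theta \rho +(1-\theta -\tau )\lambda _{1}$. This is the family of constants found in \cite{C} and optimized in \cite{CWW}.

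\end{document}
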